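\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ee}[Tm]{Example}
\def\BR{\mathbb R}\def\BC{\mathbb C}
\def\a{\alpha}\def\ve{\varepsilon}\def\la{\lambda}
\def\La{\Lambda}\def\Om{\Omega}\def\Ga{\Gamma}
\def\wh{\widehat}\def\wt{\widetilde}\def\ov{\overline}\def\p{\partial}
\def\cW{\mathcal W}\def\cQ{\mathcal Q}\def\cG{\mathcal G}
\def\cH{\mathcal H}\def\cF{\mathcal F}\def\cO{\mathcal O}
\DeclareMathOperator{\Ai}{Ai}\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\title{Finite-energy GBDT solutions of the nonisospectral matrix KdV equation
and their completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
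\begin{document}
\maketitle

{\bf Short title:} Completeness of GBDT solutions

\begin{abstract}
Explicit solutions of the self-adjoint matrix KdV equation with variable
coefficients (cylindrical KdV) are constructed by GBDT, with parameter matrices
of arbitrary Jordan structure. These solutions have no singularities, are square
integrable, and their energy is given by a finite determinant formula. They are
characterized by rational scattering data and are shown to be dense in $L^2$.
Every $H^2$ solution is their limit in $L^2$, uniformly in time.
\end{abstract}

\section{Introduction}

In \cite{Sa}, A.~Sakhnovich applied GBDT, his version of the B\"acklund-Darboux
transformation, to nonisospectral equations. One of his two main results
\cite[Proposition 4.4]{Sa} gives self-adjoint solutions of a matrix KdV equation
with variable coefficients, whose normal form is the cylindrical KdV equation.
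These solutions are defined where a certain matrix function $S(x,t)$ is
invertible. Their regularity, their decay and the size of the class were not
studied.

More is known in the scalar case. Inverse scattering for the associated Stark
operator was developed in \cite{CD,GH,IS}, and trace formulas were obtained in
\cite{Su}. Explicit solutions in terms of Airy functions go back to \cite{CD,NC},
but they decay slowly. Hornick, Pelinovsky and Schneider \cite[Theorem 2]{HPS}
proved that the bounded solitary waves of the classical self-similar form are not
in $L^2$, and noted that their long-wave approximation theorem therefore does not
apply to them. Claeys, Glesner, Ruzza and Tarricone \cite{CGRT} studied Darboux
transformations at real spectral points. Applied to the zero solution, these
produce tails of order $|x|^{-1/2}$. We have not found nontrivial closed-form
square integrable solutions in the literature, even in the scalar case.

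We single out a class $\cG$ of GBDT solutions and prove three results, for any
matrix size.
\begin{enumerate}
\item The solutions in $\cG$ are smooth for all $x\in\BR$ and $t>0$, they decay as
$O(|x|^{-3/2})$, and their energy $\int\tr v^2dx$ is explicit
(Theorem \ref{Tm1}).
\item Among potentials with this decay, $\cG$ gives exactly those with a rational
scattering matrix (Theorem \ref{Tm2}).
\item The class $\cG$ is complete. At each time it is dense in the space of all
self-adjoint $L^2$ functions, and it approximates every $H^2$ solution uniformly
in time (Theorem \ref{Tm3}).
\end{enumerate}
Completeness has no counterpart for the multi-solitons of the isospectral scalar
KdV equation, which are all nonpositive.

Several tools come from earlier work. Proposition \ref{PnJ} a), b) is the matrix
form of standard scattering theory, and Proposition \ref{PnSt} uses the method of
spectral mappings \cite{Yu}. Proposition \ref{PnG} is a form of the binary Darboux
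transformation \cite{MS}. The link between GBDT and rational spectral data was
established for the half-line in \cite{GKS}. The proof of completeness combines
positivity with lower semicontinuity in the manner of the sum rules of \cite{KS},
and the use of a Szeg\H{o}-type determinant was suggested by \cite{BW}.

\section{Nonisospectral KdV equation}

We write $'=\p_x$, $\langle z\rangle=1+|z|$, $h^\#(\la)=h(\ov\la)^*$ and
$\|v\|^2=\int_\BR\tr(v^*v)\,dx$. The open upper and lower half-planes are
$\BC_\pm$.

\subsection{KdV equation with variable coefficients}

The equation of \cite[Proposition 4.4]{Sa}, for a $p\times p$ matrix function
$v=v^*$ and real $f$ and $g$, is
\[
v_t+g(t)\big(v_{xxx}-3vv_x-3v_xv-6f(t)v\big)=0,\qquad f_t=12gf^2 .
\]
In the nonisospectral case $f\ne0$ the function $-1/(12f)$ has derivative $g$.
Take it as the new time, and if it is negative, change the signs of both
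variables. Thus it suffices to consider
\begin{equation}\label{kdv}
v_t+v_{xxx}-3(v^2)_x+6\ve v=0,\qquad \ve=\frac1{12t},\quad t>0 .
\end{equation}
This equation is invariant under the scaling $v\mapsto c^2v(cx,c^3t)$, $c>0$.

Let $v$ and $v+w$ be self-adjoint solutions which are continuous in $t$ with
values in the Sobolev space $H^2$. Since
$\int\tr w(vw+wv+w^2)_x\,dx=\int\tr v_xw^2dx$, we have
\begin{equation}\label{gron}
\Big|\frac d{dt}\big(t\|w\|^2\big)\Big|\le6\|v_x\|_\infty\,t\|w\|^2 .
\end{equation}
In particular, such solutions are determined by their values at one time, and
$t\|v\|^2$ is constant.

For a constant square matrix $A$ put $\a=\ve(A-xI)$. The auxiliary systems, for a
matrix function $\La$ with $p$ columns, are
\begin{align}
\La''&=\La v-\a\La,\label{Lx}\\
\La_t&=\dot\La,\qquad\text{where}\quad
\dot\La:=4\a\La'+2\La'v-\La v'-4\ve\La .\label{Lt}
\end{align}
A dot will always denote an explicit expression at fixed $t$. For $v=0$ these are
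the systems of \cite{Sa}, with $\La$ equal to $t^{-1/2}$ times the block $\La_2$
of that paper. They are then solved by $e_1(A)\theta$ and $e_2(A)\theta$, where
$\theta$ is a constant matrix and
\begin{equation}\label{e}
\begin{gathered}
e_1(\la)=\kappa\Ai\big(\kappa(x-\la)\big),\qquad
e_2(\la)=\kappa F_+\big(\kappa(x-\la)\big),\qquad \kappa=\ve^{1/3},\\
F_\pm(z)=\Bi(z)\pm i\Ai(z)=2e^{\pm i\pi/6}\Ai(e^{\pm2\pi i/3}z).
\end{gathered}
\end{equation}
The zeros of $\Ai$ are negative, so $e_1$ and $e_2$ do not vanish for
$\la\in\BC_+$. (The matrix exponentials in \cite[Remark 4.5]{Sa} cannot replace
(\ref{e}), because the coefficients of the $x$-system at different points do not
commute.)

\subsection{Scattering data}

At $t=1/12$ system (\ref{Lx}) with $A=\la I$ is the Stark equation
\begin{equation}\label{st}
-u''+u\,(x+q(x))=\la u .
\end{equation}
Let $\cQ$ be the set of continuous $q=q^*$ with $q=O(|x|^{-3/2})$. The Wronskian
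$\{u,w\}=u(w^\#)'-u'w^\#$ of two solutions does not depend on $x$. In connection
with (\ref{st}), the functions $\Ai$ and $F_\pm$ are evaluated at $x-\la$. We have
$\pi\{\Ai,F_\pm\}=1$.

Put $\omega=\langle x-\la\rangle^{1/4}$ and $\mu=\frac23\re(x-\la)^{3/2}$
(principal branch). The asymptotics of the Airy function \cite[Chapter 11]{Ol}
give, for $l=0,1$,
\[
|\Ai^{(l)}|\le C\omega^{2l-1}e^{-\mu}\quad(\la\in\BC),\qquad
|F_\pm^{(l)}|\le C\omega^{2l-1}e^{\mu}\quad(\la\in\ov{\BC_\pm}).
\]
For $q\in\cQ$ we have $\int_\BR|q|\omega^{-2}dx\le C\langle\la\rangle^{-1/2}$, as
one sees by separating the region $|x-\la|<|\la|/2$. Define the Jost solutions by
\[
\psi=\Ai\,I-\int_x^\infty k(x,y)\psi(y)q(y)\,dy,\qquad
\phi_\pm=F_\pm I+\int_{-\infty}^xk(x,y)\phi_\pm(y)q(y)\,dy,
\]
where $k(x,y)=\pi[F_\pm(x-\la)\Ai(y-\la)-\Ai(x-\la)F_\pm(y-\la)]$ does not depend
on the sign. Since $\mu$ is nondecreasing in $x$, successive approximations
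converge. The function $\psi$ is entire in $\la$, the functions $\phi_\pm$ are
analytic in $\BC_\pm$ and continuous up to $\BR$, and
\begin{equation}\label{jost}
\begin{split}
|\p_x^l(\psi-\Ai\,I)|&\le C\omega^{2l-1}e^{-\mu}\int_x^\infty|q|\omega^{-2}dy,\\
|\p_x^l(\phi_\pm-F_\pm I)|&\le C\omega^{2l-1}e^{\mu}\int_{-\infty}^x|q|\omega^{-2}dy .
\end{split}
\end{equation}
Put $a_\pm=\pi\{\psi,\phi_\mp\}$ for $\la\in\ov{\BC_\pm}$.

Let $\cW_0$ be the space of $p\times p$ functions on $\BR$ with finite norm
$\|h\|_3+\|\p_\la h\|_{3/2}$, and let $\cW=I+\cW_0$. Since
$\|h\|_\infty^2\le2\|h\|_3\|\p_\la h\|_{3/2}$, the elements of $\cW_0$ are
continuous and vanish at infinity. Multiplication, and inversion of everywhere
invertible functions, are continuous in $\cW$. The Riesz projections $P_\pm$ onto
the Hardy classes of $\BC_\pm$ are bounded in $\cW_0$.

\begin{Pn}\label{PnJ} Let $q\in\cQ$.

a) The functions $a_\pm$ are invertible in $\ov{\BC_\pm}$, and
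$a_\pm=I+O(\langle\la\rangle^{-1/2})$ there. For real $\la$,
\begin{equation}\label{sc}
2i\psi=a_-\phi_+-a_+\phi_-,\qquad a_+a_+^*=a_-a_-^*=:\rho^{-1}.
\end{equation}
Hence the scattering matrix $s=a_-^{-1}a_+$ is unitary.

b) The map $(\cF h)(\la)=\int\psi(x,\la)h(x)\,dx$ is an isometry of
$L^2(\BR;\BC^p)$ into $L^2(\rho\,d\la)$.

c) If $q\in C_c^\infty$, then $a_\pm\in\cW$.
\end{Pn}

\begin{proof}
a) The estimate follows from (\ref{jost}). Letting $x\to\pm\infty$ we get
$\{\psi,\psi\}=\{\phi_+,\phi_-\}=0$ and, for real $\la$,
$\{\phi_\pm,\phi_\pm\}=\pm(2i/\pi)I$. This gives (\ref{sc}). Suppose
$\xi a_\pm(\la)=0$ for a row $\xi$. If $\la$ is real, then $\xi\psi=0$ by
(\ref{sc}). Otherwise $\xi\psi$ is a combination of the rows of $\phi_\pm$, and so
belongs to $L^2(\BR)$. As $-\p_x^2+x+q$ is self-adjoint, again $\xi\psi=0$. Thus
$\xi=0$.

b) Put $\chi=\pi\phi_\mp^\#a_\pm^{-1}$ in $\BC_\pm$. By the definition of $a_\pm$
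and by (\ref{sc}), this function and its boundary values $\chi_\pm$ satisfy
\begin{equation}\label{chi}
\psi\chi'-\psi'\chi=I,\qquad \chi_+-\chi_-=2\pi i\,\psi^*\rho .
\end{equation}
The resolvent kernel is $\chi(x)\psi(y)$ for $x\le y$ and $\psi^\#(x)\chi^\#(y)$
for $x\ge y$. Its jump across $\BR$ is $2\pi i\,\psi(x)^*\rho\,\psi(y)$, and
Stone's formula gives b).

c) Here $\phi_\pm$ and $a_\pm$ are entire. The function $u=(\p_x+\p_\la)\psi$
satisfies $u''=u(x+q-\la)+\psi q'$. It vanishes for $x\gg0$, and
$\pi\{u,\phi_\mp\}=\p_\la a_\pm$ for $x\ll0$. Therefore, for real $\la$,
\[
\p_\la a_\pm=\pi\int\psi q'\phi_\mp^\#dx=\pi\int q'y\,dx+O(\langle\la\rangle^{-1}),
\qquad y=\Ai F_\pm .
\]
We have $4(x-\la)y'=y'''-2y$, and $y=O(|\la|^{-1/2})$ on the support of $q$.
Integration by parts gives $\int q'y=-\int qy'=O(|\la|^{-3/2})$. So
$\p_\la a_\pm\in L^{3/2}$, while $a_\pm-I\in L^3$ by a).
\end{proof}

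\subsection{Dependence on the scattering data}

\begin{Pn}\label{PnSt}
Let $q,q_m\in\cQ$, $\sup\|q_m\|<\infty$ and
$\|\rho_m-\rho\|_3+\|\rho_m-\rho\|_\infty\to0$. Then $q_m\to q$ weakly in $L^2$.
In particular, $\rho$ determines $q$.
\end{Pn}

\begin{proof}
Fix $x$. For nonreal $\la$ put
\[
M_1=\chi'\psi_m-(\psi^\#)'\chi_m^\#,\qquad M_2=\psi^\#\chi_m^\#-\chi\psi_m .
\]
By (\ref{chi}) and $\{\psi,\psi\}=0$ we have $\psi_m=\psi M_1+\psi'M_2$. By
(\ref{jost}), $M_1-I$ and $M_2$ are $O(\langle\la\rangle^{-1/2})$. Their jumps
across $\BR$ are $2\pi i\,\psi'^*\gamma$ and $-2\pi i\,\psi^*\gamma$, where
$\gamma=(\rho-\rho_m)\psi_m=O(\langle\la\rangle^{-3/4})$ belongs to $L^2$.
Cauchy's formula yields
\[
\psi_m(x,z)-\psi(x,z)=\int_\BR
\frac{\psi(x,z)\psi'(x,\la)^*-\psi'(x,z)\psi(x,\la)^*}{\la-z}\,\gamma(\la)\,d\la .
\]
By (\ref{st}) the fraction equals $\int_x^\infty\psi(y,z)\psi(y,\la)^*dy$. Hence
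\begin{equation}\label{main}
\psi_m(x,z)-\psi(x,z)=\int_x^\infty\psi(y,z)h(y)\,dy,\qquad h=\cF^*(\rho^{-1}\gamma),
\end{equation}
and by continuity this also holds for real $z$. Proposition \ref{PnJ} b) gives
$\|h\|\le C\|\gamma\|_2$ and $\|\psi_m(x,\cdot)-\psi(x,\cdot)\|_2\le C\|\gamma\|_2$,
where $C$ depends only on $q$. Consequently,
\[
\|\gamma\|_2\le\|\rho-\rho_m\|_3\|\psi(x,\cdot)\|_6
+C\|\rho-\rho_m\|_\infty\|\gamma\|_2 .
\]
For real $\la$ we have $|\psi|\le C\omega^{-1}$, so $\|\psi(x,\cdot)\|_6$ is
bounded in $x$. Thus $\|\gamma\|_2\to0$ uniformly in $x$, and (\ref{main}) shows
that $\psi_m(\cdot,i)\to\psi(\cdot,i)$ locally uniformly.

Passing to the limit in (\ref{st}), we see that every weak limit point $q_\infty$
of $\{q_m\}$ satisfies $\psi(\cdot,i)(q_\infty-q)=0$. The matrix $\psi(x,i)$ is
invertible, since at $\la=i$ we have
$\psi'\psi^*-\psi\psi'^*=2i\int_x^\infty\psi\psi^*dy$ and the integral is positive
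definite. So $q_\infty=q$.
\end{proof}

We shall also use the following form of the stability of factorization.

\begin{Pn}\label{PnF}
Let $u_{m,\pm}$ be analytic in $\BC_\pm$ and continuous up to $\BR$, with
$u_{m,\pm}=I+O(\langle\la\rangle^{-1/2})$ for each $m$. If
$u_{m,+}=u_{m,-}b_m$ on $\BR$ and $b_m\to I$ in $\cW$, then $u_{m,\pm}\to I$ in
$\cW$.
\end{Pn}

\begin{proof}
The function $c=u_{m,-}-I\in L^3$ satisfies $c=-P_-[(I+c)(b_m-I)]$. For large $m$
the right-hand side is a contraction both in $L^3$ and in $\cW_0$. So the unique
$L^3$ solution lies in $\cW_0$ and has norm $O(\|b_m-I\|_{\cW_0})$.
\end{proof}

\section{GBDT with a nontrivial initial solution: preliminaries}

From now on the spectrum of $A$ lies in $\BC_+$. Let $v=v^*$ be smooth and let
$\La$ satisfy (\ref{Lx}). The matrix identity
\begin{equation}\label{S}
\a S-S\a^*=\La\La'^*-\La'\La^*
\end{equation}
has a unique solution $S$, and $S=S^*$. Differentiation of (\ref{S}) gives
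$S'=\La\La^*$. Put
\[
\dot S=4(\a\La\La^*+\La\La^*\a^*+\La'\La'^*)-2\La v\La^* .
\]
Where $S$ is invertible, put
\begin{gather*}
N=S^{-1}\La,\qquad \Om=\La^*N,\qquad \wh v=v-2\Om',\qquad\sigma=\log|\det S|,\\
\dot N=S^{-1}(\dot\La-\dot SN),\qquad\dot\Om=\dot\La^*N+\La^*\dot N,\qquad
J=\tr(S^{-1}\dot S)+\sigma'''+6\ve\sigma .
\end{gather*}

\begin{Pn}\label{PnG}
a) At fixed $t$ we have
\begin{equation}\label{cons}
\dot\Om+\Om'''+6\ve\Om=-\tfrac32(\wh v^{\,2}-v^2),\qquad
J'=-\tfrac32\tr(\wh v^{\,2}-v^2).
\end{equation}

b) If (\ref{Lt}) also holds, then $S_t=\dot S$. If, moreover, $v$ satisfies
(\ref{kdv}), then so does $\wh v$.

c) Let $\ve=1$ and $\la\in\BR$. If $u$ satisfies (\ref{st}) with $q=v$, then
\begin{equation}\label{uh}
\wh u=u-(u\La'^*-u'\La^*)(\la I-A^*)^{-1}N
\end{equation}
satisfies (\ref{st}) with $q=\wh v$.
\end{Pn}

\begin{proof}
a) We have $SN'=\La'-\La\Om$. Differentiating this and using (\ref{S}), we get
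\[
SN''=\La''-\La'\Om-\La\Om'-\La\La^*N',\qquad
S\a^*N=\a\La-\La\La'^*N+\La'\Om .
\]
Adding these equalities gives
\begin{equation}\label{N}
N''=N\wh v-\a^*N,\quad\text{whence}\quad
\Om''=v\Om+\Om\wh v-2\La^*\a^*N+2\La'^*N' .
\end{equation}
By (\ref{S}) again,
\begin{multline*}
S\big(4\a^*N'+2N'\wh v-N\wh v\,'-4\ve N-\dot N\big)=\La'\big[4\Om'+2(\wh v-v)\big]\\
+2\La\big[\Om''-v\Om-\Om\wh v+2\La^*\a^*N-2\La'^*N'\big]=0 .
\end{multline*}
Put $X=4(\La'^*\a^*N+\La^*\a^*N')$. The last formula and (\ref{N}) yield
\begin{align*}
\dot\Om&=X+2v\La'^*N+2\La^*N'\wh v-v'\Om-\Om\wh v\,'-8\ve\Om,\\
\Om'''&=-X+2v\La^*N'+2\La'^*N\wh v+(v\Om+\Om\wh v)'+2\ve\Om .
\end{align*}
Hence $\dot\Om+\Om'''+6\ve\Om=3(v\Om'+\Om'\wh v)$, which is the first equality in
(\ref{cons}). By (\ref{Lx}), $\dot S'=\dot\La\La^*+\La\dot\La^*$. So
$(\tr S^{-1}\dot S)'=\tr\dot\Om$. As $\sigma'=\tr\Om$, the second equality follows.

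b) Let $W$ be the right-hand side of (\ref{S}). From
\[
\La_t'=-4\a^2\La+2\a\La v+\La(2v^2-v'')+\La'v'-8\ve\La'
\]
we find $W_t+12\ve W=\a\dot S-\dot S\a^*$. Since $\ve_t=-12\ve^2$, the
$t$-derivative of (\ref{S}) reads $W_t+12\ve W=\a S_t-S_t\a^*$. Thus $S_t=\dot S$
and $\Om_t=\dot\Om$. It remains to apply $-2\p_x$ to the first equality in
(\ref{cons}).

c) Write $\wh u=u-YN$. Then $Y'=u\La^*$, and
$YN''=YN(x+\wh v-\la)+u\La'^*N-u'\Om$ by (\ref{N}). Substitution into
$\wh u''=u''-u'\Om-u\Om'-u\La^*N'-YN''$ gives $\wh u''=\wh u(x+\wh v-\la)$.
\end{proof}

Now let $A=\diag(A_1,A_2)$, where the $n\times n$ blocks have eigenvalues
$z_1,\dots,z_n$ and $w_1,\dots,w_n$, respectively. Partition
$\La=\col(\La_1,\La_2)$ and $S=(S_{kl})$ accordingly. For
$\theta=\col(\theta_1,\theta_2)$ with $n\times p$ blocks, define $\Ga_{kl}$ by
\begin{equation}\label{Ga}
A_k\Ga_{kl}-\Ga_{kl}A_l^*=i\theta_k\theta_l^*\qquad(k,l=1,2),
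\end{equation}
and put $E=\diag(e_1(A_1),e_2(A_2))$. The next proposition is the key step. It
shows that GBDT of this type creates no singularities, and it computes the change
of energy.

\begin{Pn}\label{PnE}
Fix $t>0$ and let $v=v^*\in C_c^\infty$. Suppose that $\La$ satisfies (\ref{Lx})
and that, with constant matrices $\theta^\pm$ and $\eta^\pm$,
\begin{equation}\label{ends}
\La=E\theta^++\begin{bmatrix}0\\ e_1(A_2)\eta^+\end{bmatrix}\ \ (x\gg0),\qquad
\La=E\theta^-+\begin{bmatrix}e_2(A_1)\eta^-\\0\end{bmatrix}\ \ (x\ll0).
\end{equation}
Let $\Ga^\pm_{kl}$ correspond to $\theta^\pm$, and assume $\det\Ga_{12}^+\ne0$,
$\Ga_{11}^->0$, $\Ga_{22}^->0$. Then $S$ is invertible for all $x$,
$\p_x^k\wh v=O(|x|^{-3/2-k})$ for all $k\ge0$, and
\begin{equation}\label{dE}
\|\wh v\|^2-\|v\|^2=\frac1{3t}\log
\frac{\det\Ga_{11}^-\det\Ga_{22}^-}{|\det\Ga_{12}^+|^2}.
\end{equation}
\end{Pn}

\begin{proof}
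{\it Asymptotics.} For large $|x|$, formulas (\ref{ends}) define $\La$ for all
$t>0$, and (\ref{Lx}), (\ref{Lt}) hold with $v=0$. Write $h=\cO(|x|^\nu)$ if
$\p_x^k\p_t^lh=O(|x|^{\nu-k})$ for all $k$ and $l$, locally uniformly in $t>0$ and
$\la\in\BC_+$. Put
\[
\zeta_\pm(\la)=\tfrac23\sqrt\ve\,(\pm(x-\la))^{3/2},\qquad
c=\pi^{-1/2}(\ve/|x|)^{1/4}.
\]
Up to factors $1+\cO(|x|^{-1})$ we have
\begin{equation}\label{as}
\begin{aligned}
e_1&=\tfrac12c\,e^{-\zeta_+},& e_2&=c\,e^{\zeta_+}&&(x\to+\infty),\\
e_1&=\tfrac12c\,e^{-i\zeta_-+i\pi/4},& e_2&=c\,e^{i\zeta_-+i\pi/4}&&(x\to-\infty).
\end{aligned}
\end{equation}
Indeed, the asymptotics of $\Ai$ holds in sectors and can be differentiated. As
$x\to-\infty$ one uses $2i\Ai=F_+-F_-$ and the fact that $e^{2i\zeta_-}$ decays
like $\exp(-2\im\la\sqrt{\ve|x|})$.

The quotient $e_1/e_2$ at $+\infty$ and the quotient $e_2/e_1$ at $-\infty$ decay
faster than any power of $|x|$, together with their derivatives. Evaluating
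functions of $A_k$ by Cauchy integrals, we obtain, as $x\to\pm\infty$,
\begin{equation}\label{asL}
E^{-1}\La=\theta^\pm+\cO(|x|^{-1}),\qquad
E^{-1}\La'=\sqrt{\ve|x|}\,\big(j_\pm\theta^\pm+\cO(|x|^{-1})\big),
\end{equation}
where $j_+=\diag(-I,I)$ and $j_-=\diag(iI,-iI)$. Since $E$ commutes with $A$,
identities (\ref{S}) and (\ref{Ga}) give
\begin{equation}\label{asS}
E^{-1}S(E^*)^{-1}=2\sqrt{|x|/\ve}\,\big(\Sigma_\pm+\cO(|x|^{-1})\big),
\end{equation}
\[
\Sigma_+=\begin{bmatrix}0&-i\Ga_{12}^+\\ i\Ga_{21}^+&0\end{bmatrix},\qquad
\Sigma_-=\begin{bmatrix}-\Ga_{11}^-&0\\0&\Ga_{22}^-\end{bmatrix}.
\]
Both $\Sigma_\pm$ are invertible. Hence $\Om=\cO(|x|^{-1/2})$ and
$\wh v=\cO(|x|^{-3/2})$.

{\it Invertibility.} By (\ref{S}) and (\ref{as}), $S_{11}\to0$ at $+\infty$ and
$S_{22}\to0$ at $-\infty$. Thus
\[
S_{11}=-\int_x^\infty\La_1\La_1^*dy,\qquad S_{22}=\int_{-\infty}^x\La_2\La_2^*dy .
\]
By (\ref{Lx}), the rows $\xi$ such that $\xi\La_k=0$ on a given half-line form a
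space invariant under $\xi\mapsto\xi A_k$. If this space is nontrivial, it contains
a left eigenvector $\xi$ of $A_k$. Then $\xi\La_k$ solves a linear second order
equation and vanishes identically. So $\xi S_{kk}\xi^*\equiv0$, which contradicts
(\ref{asS}) at $-\infty$. Therefore $S_{11}<0$ and $S_{22}>0$ everywhere. The
Schur complement $S_{22}-S_{21}S_{11}^{-1}S_{12}$ is positive, and $S$ is
invertible.

{\it Energy.} From (\ref{as}) and (\ref{asS}) we get
\begin{equation}\label{sig}
\sigma=\Phi_\pm-2n\log\pi+\log|\det\Sigma_\pm|+\cO(|x|^{-1}),
\end{equation}
\[
\Phi_+=2\re\sum_k\big(\zeta_+(w_k)-\zeta_+(z_k)\big),\qquad
\Phi_-=2\im\sum_k\big(\zeta_-(z_k)-\zeta_-(w_k)\big).
\]
Here the terms with $\log|x|$ and $\log\ve$ have cancelled. For large $|x|$,
Proposition \ref{PnG} b) shows that $J=\sigma_t+\sigma/(2t)+\sigma'''$. The
functions $\Phi_\pm$ are proportional to $t^{-1/2}$, so they are annihilated by
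$\p_t+1/(2t)$. Also $\Phi_\pm'''\to0$. Hence
\[
J(\pm\infty)=\frac1{2t}\big(\log|\det\Sigma_\pm|-2n\log\pi\big).
\]
Integration of the second equality in (\ref{cons}) gives (\ref{dE}).
\end{proof}

To interpret (\ref{dE}) we use the Hardy space $\cH=H^2(\BC_+;\BC^p)$, with the
measure $d\la/2\pi$, and the Toeplitz operators $T(b)=P_+b|_\cH$. For $h$ analytic
near the spectrum of $A_k$ put
\[
\theta_k[h]=\frac1{2\pi i}\oint(\la I-A_k)^{-1}\theta_kh(\la)\,d\la,
\]
where the contour encloses this spectrum. Define $V_k$ on $\cH$ by
$V_kh=\theta_k[h]$. Then $V_k^*\xi=i\theta_k^*(\la I-A_k^*)^{-1}\xi$ and
$\Ga_{kl}=V_kV_l^*$. For $a$ bounded and analytic in $\BC_+$, replacing $\theta_k$
by $\theta_k[a]$ replaces $V_k$ by $V_kT(a)$.

The pair $(A_k,\theta_k)$ is controllable if and only if $\Ga_{kk}>0$. We recall
two facts of realization theory \cite{BGR}. For a controllable pair, the function
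\begin{equation}\label{B}
B_k(\la)=I-i\theta_k^*(\la I-A_k^*)^{-1}\Ga_{kk}^{-1}\theta_k
\end{equation}
is inner in $\BC_+$, and $\ker V_k=B_k\cH$. Conversely, every nonconstant rational
inner function equal to $I$ at infinity has this form.

For unitary $b\in\cW$ we have $T(b)^*T(b)=I-H^*H$, where $H=P_-b|_\cH$. The squared
Hilbert-Schmidt norm of the Hankel operator with symbol $h\in\cW_0$ is a constant
multiple of $|\int\tr h^*P_-\p_\la h\,d\la|$, which is at most
$C\|h\|_3\|\p_\la h\|_{3/2}$. Therefore the determinant
\[
D(b)=\det\big(T(b)^*T(b)\big)
\]
exists and is continuous in $b\in\cW$. It is positive when $T(b)$ is invertible.

\begin{Pn}\label{PnT}
Let $b\in\cW$ be unitary and $T(b)$ invertible. Let $(A_k,\theta_k)$, $k=1,2$, be
controllable pairs, possibly of different orders, and put $G=V_1T(b)^{-1}V_2^*$.
Then $T(B_2^*bB_1)$ is invertible if and only if $G$ is square and invertible. In
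that case
\[
\frac{|\det G|^2}{\det\Ga_{11}\det\Ga_{22}}=\frac{D(B_2^*bB_1)}{D(b)} .
\]
\end{Pn}

\begin{proof}
Let $K_k=\cH\ominus B_k\cH$. Write $T=T(b)$ as a block operator from
$K_1\oplus B_1\cH$ to $K_2\oplus B_2\cH$. Up to unitary factors, $T_{22}$ is
$T(B_2^*bB_1)$ and the corner $(T^{-1})_{11}:K_2\to K_1$ is
$\Ga_{11}^{-1/2}G\Ga_{22}^{-1/2}$. By the Schur complement formulas these two
operators are invertible simultaneously, and then
\[
T=\begin{bmatrix}I&T_{12}T_{22}^{-1}\\0&I\end{bmatrix}
\begin{bmatrix}\big((T^{-1})_{11}\big)^{-1}&0\\0&T_{22}\end{bmatrix}
\begin{bmatrix}I&0\\T_{22}^{-1}T_{21}&I\end{bmatrix}.
\]
The map $X\mapsto\det X^*X$ is multiplicative on invertible operators with
$X^*X-I$ of trace class, because $\det(Y^*X^*XY)=\det(X^*XYY^*)$. The outer factors
differ from $I$ by nilpotent operators of finite rank, so each contributes $1$.
\end{proof}

\section{Finite-energy solutions and their completeness}

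\subsection{Explicit solutions}

Choose $n\times n$ matrices $A_1,A_2$ with spectra in $\BC_+$ and $n\times p$
matrices $\theta_1,\theta_2$. The only further condition is that the solution
$\Ga_{12}$ of (\ref{Ga}) be invertible. Since $\Ga_{12}=V_1V_2^*$, both pairs are
then controllable. Put
\begin{equation}\label{sol}
\La=\begin{bmatrix}e_1(A_1)\theta_1\\ e_2(A_2)\theta_2\end{bmatrix},\qquad
v=-2\big(\La^*S^{-1}\La\big)',
\end{equation}
where $S$ is found from the algebraic identity (\ref{S}). Denote the set of all
such $v$ by $\cG$. It is a subclass of the solutions of
\cite[Proposition 4.4]{Sa}. It is invariant under the scaling, which replaces $A$
by $A/c$.

\begin{Tm}\label{Tm1}
Every $v\in\cG$ is a smooth self-adjoint solution of (\ref{kdv}) for all
$x\in\BR$, $t>0$. For all $k\ge0$ we have $\p_x^kv=O(|x|^{-3/2-k})$, locally
uniformly in $t$, and
\begin{equation}\label{en}
\int_\BR\tr v(x,t)^2dx=\frac1{3t}\log\frac{\det\Ga_{11}\det\Ga_{22}}{|\det\Ga_{12}|^2}
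=-\frac1{3t}\log D(B_2^*B_1).
\end{equation}
The scattering matrix of $v(\cdot,1/12)$ is $s=B_2^*B_1$.
\end{Tm}

\begin{proof}
Everything except the last statement follows from Proposition \ref{PnG} b),
Proposition \ref{PnE} and its proof (with zero initial solution,
$\theta^\pm=\theta$, $\eta^\pm=0$), and Proposition \ref{PnT} with $b=I$.

Let $t=1/12$ and $\la\in\BR$, and apply (\ref{uh}) to $u=F_\pm I$. As
$x\to-\infty$ we have $F_\pm'/F_\pm\sim\mp i\sqrt{|x|}$. By (\ref{asL}),
\[
(u\La'^*-u'\La^*)(E^*)^{-1}=\sqrt{|x|}\,F_\pm\big(\theta^*(j_-^*\pm iI)+o(1)\big).
\]
The matrix $\theta^*(j_-^*\pm iI)$ equals $2i[\,0\ \ \theta_2^*\,]$ for the upper
sign and $-2i[\,\theta_1^*\ \ 0\,]$ for the lower sign. Hence (\ref{asS}) and
(\ref{B}) give $\wh F_+=(B_2+o(1))F_+$ and $\wh F_-=(B_1+o(1))F_-$. Every solution
is a combination of $\phi_+$ and $\phi_-$, and $F_+/F_-$ has no limit. So
$\wh F_+=B_2\phi_+$ and $\wh F_-=B_1\phi_-$.

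The transform of $u=2i\Ai\,I$ is therefore $\wh u=B_2\phi_+-B_1\phi_-$. By
(\ref{uh}), (\ref{asL}) and (\ref{asS}), both $\wh u$ and $\wh u'$ tend to zero at
$+\infty$. Thus $\{\wh u,\psi\}=0$. Since $\pi\{\phi_\pm,\psi\}=-a_\mp^*$, this
means $B_2a_-^*=B_1a_+^*$. By (\ref{sc}),
$B_2^{-1}B_1=a_-^*(a_+^*)^{-1}=a_-^{-1}a_+$.
\end{proof}

\begin{Tm}\label{Tm2}
The map $v\mapsto s$ is a bijection of $\cG$ onto the set of rational functions $s$
such that $s$ is unitary on $\BR$, $s(\infty)=I$ and $T(s)$ is invertible. A
potential $q\in\cQ$ equals $v(\cdot,1/12)$ for some $v\in\cG$ if and only if its
scattering matrix is rational.
\end{Tm}

\begin{proof}
For every $q\in\cQ$ the operator $T(s)=T(a_-^{-1})T(a_+)$ is invertible, with
\begin{equation}\label{Ti}
T(s)^{-1}=T(a_+^{-1})T(a_-).
\end{equation}
By Liouville's theorem $s$ determines $a_\pm$, and so it determines $q$ by
Proposition \ref{PnSt}. Together with (\ref{gron}) this proves injectivity.

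Conversely, let $s$ belong to the stated set. Choose a nonconstant scalar finite
Blaschke product $\beta$, $\beta(\infty)=1$, such that $\beta s$ has no poles in
$\BC_+$. Realize $B_1=\beta s$ and $B_2=\beta I$ in the form (\ref{B}). By
Proposition \ref{PnT} with $b=I$, the matrix $\Ga_{12}$ is square and invertible.
By Theorem \ref{Tm1}, the corresponding $v\in\cG$ has scattering matrix $s$. The
second statement follows, because $s$ determines $q$.
\end{proof}

\begin{Ee}\rm
Let $p=n=1$, $y_1=e_1(z)$ and $y_2=e_2(w)$, where $z,w\in\BC_+$. Then
\[
v=-2\p_x^2\log\left(\int_x^\infty|y_1|^2\int_{-\infty}^x|y_2|^2
+\frac{|y_1\ov{y_2'}-y_1'\ov{y_2}|^2}{\ve^2|z-\ov w|^2}\right),\quad
\|v\|^2=\frac1{3t}\log\frac{|z-\ov w|^2}{4\im z\im w}.
\]
For $p>1$ and unit rows $\theta_1,\theta_2$, the argument of the last logarithm is
divided by $|\theta_1\theta_2^*|^2$. Thus matrix solutions can be nontrivial even
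for $z=w$.
\end{Ee}

\begin{Ee}\rm
Let $p=1$, and take any two controllable pairs of order $n$. Then
$\det\Ga_{12}\ne0$ and
\[
\|v\|^2=\frac1{3t}\log\prod_{k,l=1}^n
\frac{|z_k-\ov{w_l}|^2}{|z_k-\ov{z_l}|\,|w_k-\ov{w_l}|}.
\]
For simple eigenvalues this follows from Cauchy's determinant, and for Jordan
blocks it follows by continuity.

Suppose in addition that $\sum z_k=\sum w_k$. Then $\Phi_\pm=\cO(|x|^{-1/2})$ in
(\ref{sig}), so $\p_x^{-1}v=-2\sigma'=\cO(|x|^{-3/2})$. Hence $v$ and $\p_x^{-1}v$
belong to all Sobolev spaces $H^k$. After rescaling, these closed-form solutions
satisfy the hypotheses of the approximation theorem \cite[Theorem 1]{HPS}.
\end{Ee}

\subsection{Completeness}

\begin{Tm}\label{Tm3}
a) For every $t_0>0$, the set $\{v(\cdot,t_0):v\in\cG\}$ is dense in the space of
self-adjoint $p\times p$ matrix functions from $L^2(\BR)$.

b) Let $\mathcal I=[t_0,t_1]$ or $\mathcal I=[t_0,\infty)$, where $t_0>0$. For every
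self-adjoint solution $v\in C(\mathcal I;H^2(\BR))$ of (\ref{kdv}) there are
$v_m\in\cG$ such that
\[
\sup_{t\in\mathcal I}\|v_m(\cdot,t)-v(\cdot,t)\|\to0 .
\]
\end{Tm}

\begin{proof}
a) By scaling we may take $t_0=1/12$. It suffices to approximate a self-adjoint
$q\in C_c^\infty$. Its scattering matrix $s$ belongs to $\cW$ by Proposition
\ref{PnJ} c).

{\it Step 1: rational approximation of $s$.} Cutting off and mollifying shows that
$C_c^\infty$ is dense in $\cW_0$. For $h\in C_c^\infty$, approximate $(1+\la^2)h$
in $C^1$ by trigonometric polynomials in $2\arctan\la$, and divide by $1+\la^2$.
This shows that rational functions are dense in $\cW_0$. So there are rational
$r_m\to s$ in $\cW$.

For large $m$ the function $r_m^*r_m$ is positive on $\BR$ and equals $I$ at
infinity. By rational spectral factorization \cite{Yo}, $r_m^*r_m=o_m^*o_m$, where
$o_m$ and $o_m^{-1}$ are rational with no poles in $\ov{\BC_+}$, and
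$o_m(\infty)=I$. Proposition \ref{PnF} with $u_{m,+}=o_m$ and
$u_{m,-}=(o_m^\#)^{-1}$ gives $o_m\to I$. Hence $s_m=r_mo_m^{-1}$ is rational and
unitary, and $s_m\to s$ in $\cW$.

For large $m$ the operator $T(s_m)$ is invertible. By Theorem \ref{Tm2}, $s_m$ is
the scattering matrix of $q_m=v_m(\cdot,1/12)$ for some $v_m\in\cG$. By
(\ref{en}),
\begin{equation}\label{lim}
\|q_m\|^2=-4\log D(s_m)\to-4\log D(s)<\infty .
\end{equation}

{\it Step 2: weak convergence.} Apply Proposition \ref{PnF} to
$u_{m,\pm}=a_{m,\pm}a_\pm^{-1}$ and $b_m=a_-s_ma_+^{-1}$. It gives
$a_{m,+}\to a_+$, and hence $\rho_m\to\rho$, in $\cW$. By (\ref{lim}) and
Proposition \ref{PnSt}, $q_m\to q$ weakly in $L^2$.

{\it Step 3: a lower bound for $\|q\|$.} We apply GBDT to $q$ itself, choosing the
parameters so as to remove almost all of its energy. Let $\beta_m$ be a Blaschke
product for $s_m$ as in the proof of Theorem \ref{Tm2}. This time realize
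\[
B_1=\beta_mI,\qquad B_2=\beta_ms_m
\]
in the form (\ref{B}). Then $B_2^*sB_1=s_m^*s\to I$ in $\cW$. For large $m$,
Proposition \ref{PnT} shows that $A_1$ and $A_2$ have the same order and that
$G=V_1T(s)^{-1}V_2^*$ is invertible. Using the Jost solutions of $q$, put
\[
\La_1=\theta_1[a_+^{-1}\psi],\qquad\La_2=\theta_2[\phi_+].
\]
Then $\La$ satisfies (\ref{Lx}) with $v=q$ and $\ve=1$. For compactly supported
$q$, the first equality in (\ref{sc}) holds for all $\la$. From it and from
$a_-=\pi\{\psi,\phi_+\}$ we get
\begin{align*}
a_+^{-1}\psi&=\Ai\,I+\tfrac1{2i}(a_+^{-1}a_--I)F_+,&\phi_+&=F_+I&&(x\ll0),\\
a_+^{-1}\psi&=a_+^{-1}\Ai,&\phi_+&=a_-^\#F_++d\,\Ai&&(x\gg0),
\end{align*}
where $d=d(\la)$ is entire. So (\ref{ends}) holds with
\[
\theta^-=\theta,\qquad\theta_1^+=\theta_1[a_+^{-1}],\qquad\theta_2^+=\theta_2[a_-^\#].
\]
By (\ref{Ti}), $\Ga_{12}^+=V_1T(a_+^{-1})T(a_-)V_2^*=G$. Propositions \ref{PnE} and
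\ref{PnT} now give
\[
0\le\|\wh q\,\|^2=\|q\|^2+4\log D(s)-4\log D(s_m^*s).
\]
Since $D(s_m^*s)\to1$, we obtain $\|q\|^2\ge-4\log D(s)$.

{\it Step 4: strong convergence.} By (\ref{lim}) and Step 3,
$\lim\|q_m\|\le\|q\|$. Together with the weak convergence, this implies
$\|q_m-q\|\to0$.

b) By a), choose $v_m\in\cG$ with $v_m(\cdot,t_0)\to v(\cdot,t_0)$ in $L^2$. By
Theorem \ref{Tm1}, $v_m\in C(\mathcal I;H^2)$. Inequality (\ref{gron}), whose
coefficient involves only $v$, gives uniform convergence on bounded intervals. On
$[t_0,\infty)$ it remains to note that
\[
\|v_m(\cdot,t)-v(\cdot,t)\|\le(t_0/t)^{1/2}\big(\|v_m(\cdot,t_0)\|+\|v(\cdot,t_0)\|\big).
\qedhere
\]
\end{proof}

\begin{Rk}\rm
The proof also gives the trace formula
$\int\tr q^2dx=-4\log\det\big(T(s)^*T(s)\big)$ for all self-adjoint
$q\in C_c^\infty$. For trace formulas in the scalar case see \cite{Su}.
\end{Rk}

\section{Conclusion}

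For the nonisospectral matrix KdV equation, GBDT of the zero solution yields
closed-form solutions that are globally regular, have explicitly known finite
energy, and approximate all self-adjoint $H^2$ solutions. Completeness was proved
in the $L^2$ norm only; we do not know whether it holds in higher Sobolev norms.
The coupled NLS and MKdV equations with external potentials from \cite{Sa} were
not treated here.

\end{document}
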